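\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{itemsep=2pt,topsep=4pt}

\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the Villain limit on carpet graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chevyrev and Garban that lattice gauge
theories on carpet graphs converge in total variation to the Villain theory.
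The hypotheses are unchanged, so the group may be non-Abelian and the action
need not be continuous. The random walk estimates and the compactness argument
of the original proof are replaced by one bound on Fourier coefficients, which
follows from an integration by parts against a bump function.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}

The subject of this note is the main theorem of Chevyrev and Garban \cite{CG}
(Theorem~\ref{thm:carpet} below). Cut each plaquette of a box in $\Z^d$ into
$N^2$ small ones, and give these a weight concentrated at distance of order
$1/N$ from the identity. The theorem identifies the limit of the gauge field
induced on the original edges as the Villain theory. It is used in \cite{CG} to
prove that Wilson loop expectations in the $U(1)$ Villain theory are monotone
in the couplings.

The difficult part is a local limit theorem: the $N^2$-fold convolution of the
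weight is assumed to converge weakly, and one has to show that it converges
uniformly. Chevyrev and Garban do this in physical space. They prove a gradient
estimate by the method of Hebisch and Saloff-Coste \cite{HSC}, combine it with
an on-diagonal bound and two-step estimates from Chevyrev and Shen
\cite[Thm.~C.2 and proof of Prop.~9.15]{CS}, and conclude by mollification and
the Arzel\`a--Ascoli theorem.

We use characters instead. This route is classical for the Wilson action, see
Borgs and Seiler \cite{BS} and Driver \cite{Driver}. The closest recent works
concern surfaces. Dang and Nohra \cite{DN} prove a local limit theorem, and
smooth convergence of partition functions, for a class of actions that includes
those of Wilson and Manton. Lemoine and Nohra \cite{LN} prove a universality
theorem by passing to the limit in character expansions. Their class also
contains these two actions, and its definition requires continuous weights and
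a uniform summability condition on the Fourier coefficients.

In the setting of \cite{CG} the weight is only measurable and subject to
pointwise bounds, and such a summability property is exactly what has to be
proved. Our contribution is a proof of the required estimate in a few lines
(Proposition~\ref{prop:key}). None of the results above is used. Besides
elementary properties of Haar measure and exponential coordinates, we rely only
on the textbook facts \ref{F1}--\ref{F3} of Section~\ref{sec:proof}.

\subsection{Preliminaries}

Throughout, $G$ is a compact connected matrix group of dimension $D$, with
identity $1_G$ and Haar probability measure $\mrd x$. Its Lie algebra $\mfg$
carries the inner product $-\Tr(XY)$. This determines the geodesic distance
$\rho$ and the Laplace--Beltrami operator $\Delta$, which is symmetric in
$L^2(G)$. A \emph{class function} is a function on $G$ invariant under
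conjugation. The convolution
\[
(f\star g)(x)=\int_G f(y)g(y^{-1}x)\mrd y
\]
of two class functions is again one, and $f^{\star k}$ denotes the $k$-th
convolution power.

Fix the box $\{-L,\dots,L\}^d\subset\Z^d$, and write $E$ for its positively
oriented edges and $P$ for its plaquettes (unit squares). The \emph{holonomy} of
$U\in G^E$ along a path is the ordered product of the $U_e$ along it, where an
edge traversed backwards contributes $U_e^{-1}$. If $p\in P$ has corners
$x,\,x+e_i,\,x+e_i+e_j,\,x+e_j$ with $i<j$, then $U_p$ is the holonomy of the
loop that visits them in this order. To a bounded class function $Q\geq0$ we
associate the probability measure
\begin{equation}\label{eq:LGT}
\mu_Q(\mrd U)=Z_Q^{-1}\prod_{p\in P}Q(U_p)\mrd U
\end{equation}
on $G^E$, where $\mrd U$ is the product Haar measure. All our weights are
positive near $1_G$, which ensures that $Z_Q>0$.

\subsection{Main result}

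\begin{definition}[Carpet graph]
The $N$-th carpet graph is obtained by replacing each $p\in P$ with an
$N\times N$ grid of squares of side $1/N$. We write $E_N$ for its positively
oriented edges and $P_N$ for the set of small squares. The measure $\mu_{Q,N}$
on $G^{E_N}$ is given by \eqref{eq:LGT} with $(E_N,P_N)$ in place of $(E,P)$.
The map $\pi_N\colon G^{E_N}\to G^E$ assigns to each $e\in E$ the holonomy along
the $N$ small edges that make up $e$.
\end{definition}

\begin{definition}[Villain action]
For $\beta>0$, the Villain weight $V_\beta$ is the convolution kernel of the
heat operator $e^{\Delta/(2\beta)}$.
\end{definition}

\begin{theorem}[Chevyrev--Garban]\label{thm:carpet}
If $(p_N)_{N\geq1}$ satisfies Assumption~\ref{assump} below, then
\[
(\pi_N)_*\mu_{p_N,N}\to\mu_{V_\beta}
\]
in total variation as $N\to\infty$.
\end{theorem}

\subsection{Idea of proof}

There are two steps.
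\begin{enumerate}
\item \emph{Integrating out the carpets.} The projected measure is exactly
$\mu_Q$ with $Q=p_N^{\star N^2}$. This is Migdal's merging of adjacent faces
\cite{Migdal}, which is also the first step in \cite{CG}. It is enough to merge
rectangles, so general planar graphs are not needed (Section~\ref{sec:carpet}).

\item \emph{Bounding the Fourier coefficients.} If $\chi$ is a character with
$\Delta\chi=-\lambda\chi$, then $\lambda\phi+\Delta\phi$ is orthogonal to $\chi$
for every smooth $\phi$. Subtracting a multiple of this function from $p_N$
therefore leaves the corresponding Fourier coefficient unchanged. If $\phi$ is a
bump lying under $p_N$, we can do so in a way that keeps the difference
non-negative and lowers its mass. The remaining mass bounds the coefficient
(Section~\ref{sec:fourier}). Uniform convergence then follows by separating low
and high frequencies (Section~\ref{sec:proof}), as in the classical local limit
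theorem on $\R$ \cite[Sec.~XV.5]{Feller}.
\end{enumerate}

The second step has several precedents. Placing a smooth bump under a rough
density in order to integrate by parts is a standard device, used for instance
by Bally and Caramellino \cite{BC}. The shape of our bound was suggested by the
inequalities of Zhang \cite{Zhang} between characteristic functions and Fisher
information on $\R$. For the walk with uniform steps in small balls of a compact
manifold, Lebeau and Michel \cite{LM} obtain a much finer comparison with the
spectrum of $\Delta$ by semiclassical analysis.

\section{Assumption on actions}\label{sec:assump}

Let $B_s=\{x\in G:\rho(x,1_G)<s\}$ and let $|B_s|$ be its Haar measure. The
following is the hypothesis of \cite{CG}.

\begin{assumption}\label{assump}
Each $p_N$ is a probability density on $G$ and a class function, with
$p_N(x)=p_N(x^{-1})$. Moreover:
\begin{enumerate}[label=(\alph*)]
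\item\label{pt:conv} The measures $p_N^{\star N^2}(x)\mrd x$ converge weakly to
$V_\beta(x)\mrd x$.
\item\label{pt:bounds} One has $p_N=Z_N^{-1}e^{-S_N}$ where, for some constants
$r,\theta,\Theta>0$ independent of $N$,
\[
S_N(x)\geq\theta N^2\rho(x,1_G)^2\ \text{ on }G,
\qquad
S_N(x)\leq\Theta N^2\rho(x,1_G)^2\ \text{ on }B_{r/N}.
\]
\end{enumerate}
\end{assumption}

The standard examples are the suitably scaled Wilson and Manton actions, see
\cite[Sec.~2]{CG}.

Condition~\ref{pt:bounds} remains true when $r$ is decreased, so we take $r$
smaller than the injectivity radius of $G$. Then $X\mapsto e^X$ is a coordinate
chart on a neighbourhood of $\{|X|\leq r\}$, in which $\rho(e^X,1_G)=|X|$. The
constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on
$G,r,\theta,\Theta$. In particular $|B_s|\asymp s^D$ for $0<s\leq r$, and hence
$|B_s|\lesssim s^D$ for all $s>0$.

\begin{lemma}\label{lem:size}
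We have $p_N\lesssim N^D$ on $G$ and $p_N\gtrsim N^D$ on $B_{r/N}$.
\end{lemma}

\begin{proof}
Since $e^{-S_N}\leq1$ on $G$ and $e^{-S_N}\geq e^{-\Theta r^2}$ on $B_{r/N}$, it
suffices to show that $Z_N=\int_Ge^{-S_N}\asymp N^{-D}$. By \ref{pt:bounds} and
Fubini's theorem,
\[
e^{-\Theta r^2}|B_{r/N}|\leq Z_N
\leq\int_Ge^{-\theta N^2\rho(x,1_G)^2}\mrd x
=\int_0^\infty|B_{s/N}|\,2\theta s\,e^{-\theta s^2}\mrd s .
\]
The left-hand side is $\gtrsim N^{-D}$ and the right-hand side is
$\lesssim N^{-D}$.
\end{proof}

\section{Partition function of a carpet}\label{sec:carpet}

\begin{lemma}\label{lem:carpet}
For every $N\geq1$, we have $(\pi_N)_*\mu_{p_N,N}=\mu_{p_N^{\star N^2}}$.
\end{lemma}

\begin{proof}
Fix $p\in P$. For a rectangle $R$ made of small squares of $p$, let $U_R$ be the
holonomy around $R$, with the orientation of $p$. A change of starting point
conjugates $U_R$, so class functions of $U_R$ are well defined.

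Suppose that two such rectangles $R,R'$ have disjoint interiors and share a full
side $s$. Their boundaries traverse $s$ in opposite directions. Starting from
the appropriate endpoint of $s$, we can thus write
\[
U_R=av,\qquad U_{R'}=v^{-1}b,\qquad U_{R\cup R'}=ab,
\]
where $v$ is the holonomy along $s$ and $a,b$ involve no edge of $s$. A product
of independent Haar variables is Haar distributed. Hence, for bounded class
functions $f,g$,
\begin{equation}\label{eq:merge}
\int f(U_R)\,g(U_{R'})\prod_{e\subset s}\mrd U_e
=\int_Gf(av)\,g(v^{-1}b)\mrd v
=(f\star g)(U_{R\cup R'}),
\end{equation}
where the last step is the substitution $y=av$.

Let $F\colon G^E\to\R$ be bounded and measurable, and consider the first
integral in the display below. Within each $p\in P$, use \eqref{eq:merge} to
merge the $N$ squares of each row from left to right, which leaves each row with
the weight $p_N^{\star N}$. Then merge the $N$ rows from bottom to top, which
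leaves $p$ with the weight $p_N^{\star N^2}$. At every step the edges being
integrated are interior to $p$ and border only the two rectangles being merged,
so they occur neither in $\pi_NU$ nor in any other factor. Therefore
\begin{align*}
\int_{G^{E_N}}F(\pi_NU)\prod_{p\in P_N}p_N(U_p)\mrd U
&=\int_{G^{E_N}}F(\pi_NU)\prod_{p\in P}p_N^{\star N^2}\big((\pi_NU)_p\big)\mrd U\\
&=\int_{G^E}F(U)\prod_{p\in P}p_N^{\star N^2}(U_p)\mrd U .
\end{align*}
The second equality holds because the coordinates of $\pi_NU$ are products over
disjoint sets of edges, and so are independent Haar variables. Dividing by the
same identity for $F=1$ proves the lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\sigma$ range over the equivalence classes of irreducible unitary
representations of $G$, with dimensions $d_\sigma$ and characters $\chi_\sigma$.
For $f\in L^1(G)$, set
\[
\hat f(\sigma)=\frac1{d_\sigma}\int_Gf(x)\,\overline{\chi_\sigma(x)}\mrd x .
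\]
We use the following standard facts, see for example \cite{Applebaum}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Each $\chi_\sigma$ is smooth, $|\chi_\sigma|\leq d_\sigma$, and
$\Delta\chi_\sigma=-\lambda_\sigma\chi_\sigma$ for some $\lambda_\sigma\geq0$.
\item\label{F2} (Peter--Weyl theorem and Schur's lemma.) For class functions
$f,g\in L^2(G)$,
\[
f=\sum_\sigma d_\sigma\hat f(\sigma)\chi_\sigma\ \text{ in }L^2,\qquad
\|f\|_{L^2}^2=\sum_\sigma d_\sigma^2|\hat f(\sigma)|^2,\qquad
\widehat{f\star g}=\hat f\,\hat g .
\]
In particular $\|f\|_\infty\leq\sum_\sigma d_\sigma^2|\hat f(\sigma)|$ if $f$ is
continuous.
\item\label{F3} For every $\beta>0$, $V_\beta$ is a smooth positive class
function with $\hat V_\beta(\sigma)=e^{-\lambda_\sigma/(2\beta)}$. In particular
$\sum_\sigma d_\sigma^2e^{-t\lambda_\sigma}=\|V_{1/t}\|_{L^2}^2<\infty$ for all
$t>0$.
\end{enumerate}

\begin{lemma}\label{lem:uniform}
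Under Assumption~\ref{assump}, $p_N^{\star N^2}\to V_\beta$ uniformly on $G$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:key} below and the inequality $1-u\leq e^{-u}$ give
\begin{equation}\label{eq:two}
|\hat p_N(\sigma)|\leq
\begin{cases}
e^{-\delta\lambda_\sigma/(2N^2)}&\text{if }\lambda_\sigma\leq N^2,\\
e^{-\delta/2}&\text{if }\lambda_\sigma>N^2,
\end{cases}
\end{equation}
with $\delta>0$ independent of $N$ and $\sigma$. For $N\geq2$, the function
$p_N^{\star N^2}$ is a convolution of two bounded functions, hence continuous.
By \ref{F2},
\[
\|p_N^{\star N^2}-V_\beta\|_\infty
\leq\sum_{\lambda_\sigma\leq N^2}d_\sigma^2
 \big|\hat p_N(\sigma)^{N^2}-\hat V_\beta(\sigma)\big|
+\sum_{\lambda_\sigma>N^2}d_\sigma^2\hat V_\beta(\sigma)
+\sum_{\lambda_\sigma>N^2}d_\sigma^2|\hat p_N(\sigma)|^{N^2}.
\]
Each term of the first sum tends to $0$, by
Assumption~\ref{assump}\ref{pt:conv} tested against $\overline{\chi_\sigma}$. By
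\eqref{eq:two}, that term is at most
$d_\sigma^2(e^{-\delta\lambda_\sigma/2}+e^{-\lambda_\sigma/(2\beta)})$, which is
summable by \ref{F3}. So the first sum tends to $0$ by dominated convergence.
The second sum is the tail of a convergent series. By \eqref{eq:two}, \ref{F2}
and Lemma~\ref{lem:size}, the third sum is at most
\[
e^{-\delta(N^2-2)/2}\sum_\sigma d_\sigma^2|\hat p_N(\sigma)|^2
=e^{-\delta(N^2-2)/2}\int_Gp_N^2
\lesssim e^{-\delta(N^2-2)/2}N^D\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carpet}]
Since $P$ is finite and $V_\beta$ is bounded, Lemma~\ref{lem:uniform} shows that
\[
\prod_{p\in P}p_N^{\star N^2}(U_p)\to\prod_{p\in P}V_\beta(U_p)
\qquad\text{uniformly in }U\in G^E .
\]
The integrals of the left-hand side therefore converge to $Z_{V_\beta}>0$. By
Lemma~\ref{lem:carpet}, the density of $(\pi_N)_*\mu_{p_N,N}$ converges
uniformly to that of $\mu_{V_\beta}$, which implies convergence in total
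variation.
\end{proof}

\section{Fourier coefficients of transition functions}\label{sec:fourier}

It remains to prove the estimate behind \eqref{eq:two}. Its proof uses only
\ref{F1} and the lower bound in Lemma~\ref{lem:size}.

\begin{proposition}\label{prop:key}
There is $\delta>0$ such that, for all $N\geq1$ and all $\sigma$,
\[
|\hat p_N(\sigma)|\leq1-\delta\,\frac{\lambda_\sigma}{\lambda_\sigma+N^2}.
\]
\end{proposition}

\begin{proof}
Fix a smooth $\eta\colon\mfg\to[0,1]$ with compact support in $\{|X|<r\}$ and
equal to $1$ on $\{|X|\leq r/2\}$. For $\kappa>0$, define
$\phi_N(e^X)=\kappa N^D\eta(NX)$ for $|X|<r$, and $\phi_N=0$ outside $B_r$. This
function is smooth and supported in $B_{r/N}$. In the chart $\{|X|\leq r\}$, the
operator $\Delta$ has order two and bounded coefficients, so
$|\Delta\phi_N|\lesssim\kappa N^{D+2}$. Also
$\int_G\phi_N\geq\kappa N^D|B_{r/(2N)}|\gtrsim\kappa$. Since $p_N\gtrsim N^D$ on
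$B_{r/N}$, we can choose $\kappa$ and then $\delta>0$, both independent of $N$,
such that
\begin{equation}\label{eq:bump}
\phi_N\leq p_N,\qquad\Delta\phi_N\leq N^2p_N,\qquad\int_G\phi_N\geq\delta .
\end{equation}

Now fix $\sigma$, write $\lambda=\lambda_\sigma$, and set
\[
q=p_N-\frac{\lambda\phi_N+\Delta\phi_N}{\lambda+N^2}.
\]
Then $q\geq0$ by \eqref{eq:bump}. Moreover $\hat q(\sigma)=\hat p_N(\sigma)$,
because integration by parts gives
\[
\int_G(\lambda\phi_N+\Delta\phi_N)\,\overline{\chi_\sigma}
=\int_G\phi_N\,\overline{(\lambda\chi_\sigma+\Delta\chi_\sigma)}=0 .
\]
Using $|\chi_\sigma|\leq d_\sigma$ and $\int_G\Delta\phi_N=0$, we conclude that
\[
|\hat p_N(\sigma)|=|\hat q(\sigma)|\leq\int_Gq
=1-\frac{\lambda}{\lambda+N^2}\int_G\phi_N
\leq1-\delta\,\frac{\lambda}{\lambda+N^2}.\qedhere
\]
\end{proof}

\begin{remark}
The symmetry $p_N(x)=p_N(x^{-1})$ was never used, and
Assumption~\ref{assump}\ref{pt:bounds} entered only through
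Lemma~\ref{lem:size}. Theorem~\ref{thm:carpet} therefore holds for all
conjugation-invariant probability densities that satisfy
Assumption~\ref{assump}\ref{pt:conv} and the two bounds of that lemma.
\end{remark}

\end{document}
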